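\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,booktabs,enumerate}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumpE}{Assumption}
\renewcommand{\theassumpE}{E}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\prob}{\mathsf{P}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{O_{\prob}}
\newcommand{\op}{o_{\prob}}
\newcommand{\por}{p^{\mathrm{or}}_n}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\artanh}{artanh}
\allowdisplaybreaks

\title{\bf Changepoint Tests with Exact Asymptotic Level and Nearly Oracle Power in Non-stationary Series}
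\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Pe\v{s}ta and Wendler showed how to test for a change in the mean without nuisance or tuning parameters when the errors are a stationary sequence multiplied by a volatility function. For general non-stationary errors, the recent self-normalized test of Heinrichs and Mies is valid but conservative. We assume only that the partial sums of the errors are close to a Wiener process run on an unknown clock. For a single change, we give a consistent test with no tuning parameter whose limit distribution is explicit and the same for all clocks. For multiple and gradual changes, we prove that there is a non-randomized $p$-value which is asymptotically exactly uniform for all clocks and is arbitrarily close to the CUSUM $p$-value of an oracle who knows the clock. We also show that no valid test attains the oracle's power exactly or detects all step functions. Both become possible when a rate for the Gaussian approximation is known, and we determine the order of the largest signal complexity that can then be handled.
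\end{abstract}

\section{Main goals}

A test for a \emph{changepoint} in the mean has to decide whether the partial sums of a series stray from a straight line by more than the noise can explain. For weakly dependent noise, the centered partial sums behave like a multiple of $W(\eta(t))$. Here $W$ is a Wiener process, and the \emph{clock} $\eta$ records how the long-run variance accumulates. Under stationarity $\eta(t)=t$, so only the scale is unknown, and \emph{self-normalization} removes it \citep{HHH2008,SZ2010}. Without stationarity, the whole function $\eta$ is a nuisance parameter.

\citet[Theorems~3.1--3.3]{PW2018} proved that the wild bootstrap calibrates self-normalized CUSUM statistics when the errors are $\sigma(i/n)\eps_i$ with a stationary mixing sequence $\{\eps_i\}$; see also \citet{ZL2013}. This product form matters. The bootstrap sums run on the clock of the accumulated \emph{variances}, which equals $\eta$ only if the variance and the long-run variance stay proportional. For instance, if the coefficient of a unit-variance AR(1) series switches from $0$ to $1/2$, the long-run variance triples while the bootstrap clock remains linear.

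We ask what can be achieved when nothing is assumed beyond the Gaussian approximation of the partial sums. The ideal test would have exact asymptotic level for every clock, and against every alternative it would have the power of the \emph{oracle} CUSUM test, which is told the scale and the clock. We show that the ideal is unattainable (Theorem~\ref{thm:sharp}). Our main result is that it can be approached arbitrarily closely, with no concession in the level, over all means that cross their average a bounded number of times (Theorem~\ref{thm:exact}). For the single change considered by Pe\v{s}ta and Wendler, we also give a simple consistent test with exact asymptotic level, which needs neither tuning nor resampling (Theorems~\ref{thm:null} and~\ref{thm:alt}).

Most earlier procedures for non-stationary errors require a bandwidth or a block length. This is the case for the bootstrap of \citet{Zhou2013}, for the tests of \citet{GHK2018}, and for the self-normalizers of \citet{HD2021} and \citet{H2025}. The closest work is that of \citet{HM2026}. Under essentially our assumption, they bound their statistic from above by a functional that is \emph{invariant under clock changes}. The limiting rejection probability is therefore at most the nominal level. In their simulations with constant or linear volatility, it is at most $0.1\%$ at the nominal level $5\%$. They prove consistency against fixed step functions, and note that the test is inconsistent against smooth alternatives. They also treat the null hypothesis of a given number of jumps, which we do not consider. For the null hypothesis of a constant mean, we replace their inequality for the level by an equality, include gradual changes, and compare the power with that of the oracle, also under local alternatives.

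The use of clock-invariant functionals is due to \citet{HM2026}. We combine it with pairing of observations, a classical device for the Behrens--Fisher problem \citep{Scheffe1943}, and with the iterated \emph{prepivoting} of \citet{Beran1988}. The main new step is to show that prepivoting, performed with finer and finer estimates of the clock, can be made to converge uniformly to an exact pivot. The negative results adapt the contamination argument of \citet{Muller2007} and an admissibility argument of \citet{Stein1956}. Efficiency under a weak convergence assumption is studied in general by \citet{Muller2011}.

Section~\ref{sec:model} defines the model and the statistics. Section~\ref{sec:main} states the assumption and the theorems, and Section~\ref{sec:crit} gives critical values. The conclusions follow, and all proofs are collected in the appendix.

\section{Stochastic model and methods}\label{sec:model}

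\subsection{Changepoint model}

We observe
\begin{equation}\label{eq:model}
Y_{n,i}=\mu_{n,i}+e_{n,i},\qquad i=1,\ldots,n,
\end{equation}
with unknown constants $\mu_{n,i}$ and a triangular array of errors $e_{n,i}$. The hypotheses are
\[
\mathcal{H}_0:\ \mu_{n,1}=\cdots=\mu_{n,n}\qquad\text{versus}\qquad
\mathcal{H}_1:\ \text{the means are not all equal}.
\]
The model of \citet{PW2018} is the case $\mu_{n,i}=\mu+\delta_n\ind\{i>\tau_n\}$, $e_{n,i}=\sigma(i/n)\eps_i$.

The \emph{polygon} of numbers $y_1,\ldots,y_n$ is the function on $[0,1]$ that equals $\sum_{i\le j}y_i$ at $j/n$, $j=0,\ldots,n$, and is linear in between. Let $V_n$ be the polygon of the observations. We write $\|\cdot\|$ for the supremum norm and $\TV$ for the total variation. A \emph{bridge} is a continuous function on $[0,1]$ that vanishes at $0$ and $1$. For continuous $x$ with $x(0)=0$, we put $x^\circ(t):=x(t)-tx(1)$. Thus $V_n^\circ$ is the CUSUM process.

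A \emph{clock} is a continuous non-decreasing function $\eta$ on $[0,1]$ with $\eta(0)=0$ and $\eta(1)=1$. The set $\mathcal C$ of all clocks carries the supremum metric. For a standard Wiener process $W$, let
\[
B_\eta:=(W\circ\eta)^\circ\qquad\text{and}\qquad F_\eta(r):=\prob(\|B_\eta\|\le r).
\]

\subsection{Test statistics}

The process $B_\eta$ mixes the two time scales $t$ and $\eta(t)$, because the unknown mean is removed by centering. For our first statistic, we remove it by \emph{folding} the series instead:
\[
d_{n,i}:=Y_{n,n+1-i}-Y_{n,i},\qquad D_n(j):=\sum_{i=1}^j d_{n,i},\qquad 0\le j\le [n/2].
\]
No observation is used twice, so the limit of $D_n$ has independent increments. The \emph{folded statistic} compares the largest rise and the largest fall of $D_n$:
\begin{equation}\label{eq:F}
\mathscr F(V_n):=\frac{\max\{A_n^+,A_n^-\}}{\min\{A_n^+,A_n^-\}},\qquad
A_n^\pm:=\max_{0\le i\le j\le [n/2]}\pm\{D_n(j)-D_n(i)\},
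\end{equation}
where $0/0:=1$ and $c/0:=\infty$ for $c>0$. The denominator is twice the distance of $D_n$ from the monotone sequences, a functional that \citet{HM2026} use for calibration.

Our second construction keeps the CUSUM statistic and reads the scale and the clock off the oscillations of the path. For $k\in\mathbb N$, let
\[
v_k(x,t):=\sup_{0\le t_0\le\cdots\le t_k\le t}\ \sum_{i=1}^k|x(t_i)-x(t_{i-1})|,\qquad
v_k(x):=v_k(x,1),\qquad m_k:=\E v_k(W).
\]
This is a version of the modulus of variation of \citet{Chanturiya1974}. The related truncated variation is known to recover the quadratic variation \citep{LM2013}. For a bridge $x\ne0$, define the \emph{estimated clock} and the \emph{plug-in $p$-value} by
\begin{equation}\label{eq:pk}
\hat\eta_k(x):=\frac{v_k(x,\cdot)^2}{v_k(x)^2}\qquad\text{and}\qquad
p_k(x):=1-F_{\hat\eta_k(x)}\bigg(\frac{m_k\|x\|}{v_k(x)}\bigg).
\end{equation}

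Let $\Sph$ be the set of bridges of norm one. We extend any function $f$ on $\Sph$ to all bridges by $f(x):=f(x/\|x\|)$ and $f(0):=1$. Then $f(V_n^\circ)$ is a self-normalized statistic: it is unchanged when the data are shifted or multiplied by a positive constant. The function $p_k$ is of this form.

\section{Main results}\label{sec:main}

\subsection{Assumptions}

We make one assumption on the errors. Let $U_n$ be the polygon of $e_{n,1}/a_n,\ldots,e_{n,n}/a_n$.

\begin{assumpE}\label{ass:E}
There are constants $a_n>0$, clocks $\eta_n$, and positive numbers $r_n\to0$ such that, possibly after the errors are redefined on another probability space,
\[
\|U_n-W\circ\eta_n\|=\Op(r_n)
\]
for a standard Wiener process $W$.
\end{assumpE}

The statistician knows neither $a_n$ nor $\eta_n$, and knows $r_n$ only where we say so. By the Skorokhod representation theorem, every functional central limit theorem with limit $W\circ\eta$ implies Assumption~\ref{ass:E}. Hence it holds in the setting of \citet{PW2018}, where such a theorem is supplied by \citet{Cav2005}. Apart from the interpolation, it is the assumption of \citet{HM2026}, except that our clocks may have flat pieces. The clocks need not converge, and the autocorrelations may vary in time.

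We describe an alternative by its \emph{signal} $g_n:=V_n^\circ/a_n-U_n^\circ$, which is the polygon of the numbers $(\mu_{n,i}-\bar\mu_n)/a_n$, where $\bar\mu_n:=n^{-1}\sum_i\mu_{n,i}$. Our benchmark is the $p$-value of the oracle CUSUM test,
\[
\por:=1-F_{\eta_n}\big(\|V_n^\circ\|/a_n\big).
\]
By Lemma~\ref{lem:bridge}, it is asymptotically uniform under $\mathcal H_0$, and it tends to zero in probability if and only if $\|g_n\|\to\infty$. The \emph{complexity} of a signal is measured by the classes
\[
\mathcal G_K:=\{g\text{ a bridge}:\ \TV(g)\le 2K\|g\|\},\qquad K\ge1.
\]
If $\mu_{n,i}-\bar\mu_n$ changes sign at most $K$ times, then $g_n$ has at most $K+1$ monotone pieces, so $g_n\in\mathcal G_K$. Thus $\mathcal G_K$ covers the null hypothesis, all monotone trends, and all means with at most $K$ changepoints, whatever their sizes and positions.

\subsection{Asymptotic distribution of the folded statistic}

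\begin{theorem}[Under the null]\label{thm:null}
Under Assumption~\ref{ass:E} and $\mathcal H_0$, for every $x\ge1$,
\begin{equation}\label{eq:Psi}
\lim_{n\to\infty}\prob\big(\mathscr F(V_n)>x\big)=\Psi(x):=
x\int_0^1\exp\bigg\{-(x-1)\frac{(1+v)\artanh\sqrt v}{\sqrt v}\bigg\}\ud v .
\end{equation}
\end{theorem}

The test that rejects when $\Psi(\mathscr F(V_n))\le\alpha$ therefore has limiting rejection probability exactly $\alpha$, for every sequence of clocks.

\begin{theorem}[Under the alternative]\label{thm:alt}
Suppose that Assumption~\ref{ass:E} holds, that $\mu_{n,1},\ldots,\mu_{n,n}$ is monotone for each $n$, and that $\|g_n\|\to\infty$. Then $\mathscr F(V_n)\xrightarrow{\prob}\infty$. In particular, this holds for a single change of size $\delta_n$ at time $\tau_n$ whenever
\[
|\delta_n|\min\{\tau_n,n-\tau_n\}/a_n\to\infty .
\]
\end{theorem}

For $a_n\asymp\sqrt n$ and $\tau_n=[n\zeta]$ with $0<\zeta<1$, this is the condition $|\delta_n|\sqrt n\to\infty$ of \citet{PW2018}. Here the change may also approach either end of the sample.

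\subsection{Wild bootstrap}

The folded test needs no resampling, but resampling adds a finite sample guarantee. Let $X_1,X_2,\ldots$ be independent symmetric random signs, independent of the data. Let $\mathscr F_n^\star$ be the statistic~\eqref{eq:F} computed from the products $d_{n,i}X_i$, and let $\prob^\star$ denote probability given the data.

\begin{theorem}[Wild bootstrap validity]\label{thm:boot}
If $\max_i d_{n,i}^2/\sum_i d_{n,i}^2\xrightarrow{\prob}0$, then, whatever the means are,
\[
\sup_{x\ge1}\big|\prob^\star(\mathscr F_n^\star>x)-\Psi(x)\big|\xrightarrow{\prob}0 .
\]
If the errors are independent and symmetric about zero, the test that rejects when $\prob^\star(\mathscr F_n^\star\ge\mathscr F(V_n))\le\alpha$ has level at most $\alpha$ for every $n$.
\end{theorem}

The bootstrap may still run on the wrong clock, but $\mathscr F$ does not depend on the clock. For the same reason, and in contrast to Theorem~3.3 of \citet{PW2018}, the bootstrap limit does not change under fixed alternatives.

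\subsection{Exact level and nearly oracle power}

Folding discards information. For example, it cancels any mean that is symmetric about the middle of the sample. Our main theorem shows that an exact level does not require such a loss.

\begin{theorem}[Exact calibration]\label{thm:exact}
For every $K\ge1$ and $\eps\in(0,1)$, there is a uniformly continuous function $p:\Sph\to[0,1]$ such that $p(B_\eta)$ is uniformly distributed on $[0,1]$ for every clock $\eta$, and such that the following statements hold under Assumption~\ref{ass:E}.
\begin{enumerate}[(i)]
\item Under $\mathcal H_0$, $\ \prob(p(V_n^\circ)\le\alpha)\to\alpha$ for every $\alpha\in(0,1)$.
\item If $g_n\in\mathcal G_K$ for all $n$, then $\limsup_{n\to\infty}\prob\big(|p(V_n^\circ)-\por|>\eps\big)\le\eps$.
\item If $g_n\in\mathcal G_K$ for all $n$ and $\|g_n\|\to\infty$, then $\prob(p(V_n^\circ)\le\eps)\to1$.
\end{enumerate}
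\end{theorem}

By (ii), the asymptotic power at level $\alpha$ is at least the oracle's power at level $\alpha-\eps$, minus $\eps$. The clocks and the signals may vary with $n$ arbitrarily, so this comparison is uniform over all clocks and over all weak and strong signals in $\mathcal G_K$. By (iii), the test is consistent at every level $\alpha\ge\eps$.

The function $p$ depends on neither $n$ nor the distribution of the errors. The constants $K$ and $\eps$ specify the desired power guarantee, and every choice of them gives the exact asymptotic level. We obtain $p$ from $p_k$, for a large fixed $k$, by infinitely many corrections whose total size is uniformly small.

If the rate $r_n$ is known, one can let $k$ grow and omit the corrections.

\begin{theorem}[Known rate]\label{thm:rate}
Let Assumption~\ref{ass:E} hold, and let $g_n\in\mathcal G_{K_n}$ with $K_n\ge1$. If $k_nr_n^2\to0$ and $K_n^2/k_n\to0$, then
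\[
p_{k_n}(V_n^\circ)-\por\xrightarrow{\prob}0 .
\]
Whenever $K_nr_n\to0$, the choice $k_n=\lceil K_n/r_n\rceil$ satisfies both conditions.
\end{theorem}

The condition $k_nr_n^2\to0$ is the one that \citet{HM2026} impose on their number of segments. Under it, any $k_n\to\infty$ gives the exact asymptotic level and a $p$-value equivalent to the oracle's on every class $\mathcal G_K$. In particular, if $a_n=o(n)$, the test is consistent against $\mu_{n,i}=\mu(i/n)$ for every Riemann integrable function $\mu$ that is not almost everywhere constant.

\subsection{Sharpness}

None of the restrictions in the last two theorems can be dropped. In the next statement, \emph{white noise} means model~\eqref{eq:model} with independent $\mathsf N(0,1)$ errors and $a_n=\sqrt n$. Put $s(t):=-1$ for $t\le1/2$ and $s(t):=1$ for $t>1/2$.

\begin{theorem}[Sharpness]\label{thm:sharp}
Let $\varphi_n:\R^n\to[0,1]$ be arbitrary tests that have one of the following properties in white noise.
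\begin{enumerate}[(a)]
\item They are consistent against $\mu_{n,i}=\mu(i/n)$ for every step function $\mu$ that is not almost everywhere constant.
\item Against a single change in the middle, they are as powerful as the oracle CUSUM test of some level. That is, there is $q>0$ such that, for every $\lambda\ne0$ and $\mu_{n,i}=\lambda s(i/n)/\sqrt n$,
\[
\liminf_{n\to\infty}\big\{\E\varphi_n-\prob(\|V_n^\circ\|>q\sqrt n)\big\}\ge0 .
\]
\item They are consistent against all sequences of means with $g_n\in\mathcal G_{K_n}$ and $\|g_n\|\to\infty$. Here $K_n$ and $r_n$ are given, with $\sqrt{(\log n)/n}\le r_n\to0$ and $K_nr_n\to\infty$.
\end{enumerate}
Then there are centered errors satisfying Assumption~\ref{ass:E} with $\eta_n(t)=t$ for which $\E\varphi_n\to1$ although all means are zero. In cases (a) and (b), the errors are Gaussian. In case (c), they satisfy the assumption with the given rate $r_n$.
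\end{theorem}

Part (a) rules out $K=\infty$ in Theorem~\ref{thm:exact}, and part (b) rules out $\eps=0$ already for $K=1$. This remains so for tests that are conservative, are randomized, or use bandwidths. Part (c) and Theorem~\ref{thm:rate} locate the boundary at $K_n\asymp1/r_n$. For complexities of smaller order the oracle can be matched, and for complexities of larger order no valid test is even consistent.

\section{Critical values and computation}\label{sec:crit}

Table~\ref{tab:crit} lists solutions of $\Psi(x)=\alpha$, obtained by numerical integration of~\eqref{eq:Psi}.

\begin{table}[ht]
\caption{Asymptotic critical values of $\mathscr F(V_n)$, valid for all clocks}\label{tab:crit}
\begin{center}
\begin{tabular}{rrrrr}
\toprule
$100(1-\alpha)\%$ & $90\%$ & $95\%$ & $97.5\%$ & $99\%$\\
\midrule
Critical value & $3.13$ & $3.81$ & $4.49$ & $5.39$\\
\bottomrule
\end{tabular}
\end{center}
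\end{table}

The statistic $\mathscr F(V_n)$ is computed in $O(n)$ steps from the running maximum and minimum of $D_n$. The values $v_k(V_n^\circ,j/n)$, $j\le n$, are computed in $O(nk)$ steps by dynamic programming. One can then approximate $p_k(V_n^\circ)$ by a Gaussian wild bootstrap in which the increments of the estimated clock replace the squared residuals.

\section{Conclusions}

A Gaussian approximation of the partial sums is enough for changepoint tests with exact asymptotic level. For one change, the folded statistic achieves this with no tuning parameter and with an explicit null distribution. For signals of bounded complexity, not knowing the clock costs arbitrarily little power, although the oracle cannot be matched exactly unless more is known about the errors.

We have not studied the finite sample behavior by simulation, and we have not considered estimation of the changepoint. The function $p$ of Theorem~\ref{thm:exact} is defined by an infinite iteration and is not meant to be computed; $p_k$ is its computable approximation. It would be useful to find an exact pivot for multiple changes that is as simple as $\mathscr F$.

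\appendix
\section{Appendix}

\subsection{Auxiliary lemmas and propositions}

For a continuous function $x$ on a compact interval, let $A^\pm(x):=\max_{u\le t}\pm\{x(t)-x(u)\}$. These functionals are unchanged by continuous non-decreasing surjective changes of time. Unless stated otherwise, $W$ is restricted to $[0,1]$.

The joint law of $A^+$ and $A^-$ for a Wiener process stopped at an exponential time was found by \citet{SV2007}, and the identities~\eqref{eq:taylor} go back to \citet{Taylor1975}. We give a short derivation of what we need.

\begin{lemma}\label{lem:ratio}
The ratio $\max\{A^+(W),A^-(W)\}/\min\{A^+(W),A^-(W)\}$ exceeds $x\ge1$ with probability $\Psi(x)$.
\end{lemma}

\begin{proof}
Let $W$ run on $[0,\infty)$, and let $A_t^\pm$ refer to its restriction to $[0,t]$. By scaling, we may replace time $1$ by an independent exponential time $T$ with mean $2$. Fix $b>0$. Let $\theta^\pm$ be the first time at which $A_t^\pm=b$, let $H_y$ be the hitting time of $y>0$, and put $M_t:=\max_{u\le t}W(u)$. Since $M$ increases only when $M_t=W(t)$, It\^o's formula shows that
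\[
e^{-t/2}\cosh(M_t-W(t))\qquad\text{and}\qquad e^{-t/2+M_t\coth b}\sinh(b-M_t+W(t))
\]
are local martingales. They are bounded up to $\theta^-$ and $\theta^-\wedge H_y$, respectively. Optional stopping gives
\begin{equation}\label{eq:taylor}
\prob(\theta^-<T)=\frac1{\cosh b}\qquad\text{and}\qquad\prob(H_y<\theta^-\wedge T)=e^{-y\coth b}.
\end{equation}

If $\theta^+<\theta^-$, then at time $\theta^+$ the process is at its running maximum and lies $b$ above its running minimum. Put $\rho:=\prob(\theta^+<\theta^-\wedge T)$. Split the event $\{\theta^-<T\}$ according to which of $\theta^\pm$ comes first. Symmetry and the strong Markov property give $1/\cosh b=\rho+\rho/\cosh b$, so $\rho=1/(1+\cosh b)$.

For $a>b$, the event $\{A_T^+\ge a,\ A_T^-<b\}$ occurs in three stages. First $\theta^+<\theta^-\wedge T$. Next the process rises by a further $a-b$ before $T$ and before any fall of size $b$. Finally $T$ arrives before any fall of size $b$. Hence
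\[
G(a,b):=\prob(A_T^+\ge a,\ A_T^-<b)
=\frac{e^{-(a-b)\coth b}}{1+\cosh b}\Big(1-\frac1{\cosh b}\Big)
=\frac{\tanh^2(b/2)}{\cosh b}\,e^{-(a-b)\coth b}.
\]
The pair $(A_T^+,A_T^-)$ thus has density $-\partial_a\partial_bG$ on $\{a>b>0\}$. Moreover, $-\partial_aG=G\coth b$ tends to zero as $b\downarrow0$. Integrating the density over $0<b<a/x$ and then over $a$, we get
\[
\prob(A_T^+>xA_T^-)=x\int_0^\infty G(xb,b)\coth b\ud b
=x\int_0^\infty\frac{\tanh^2(b/2)}{\sinh b}\,e^{-(x-1)b\coth b}\ud b .
\]
By symmetry, the required probability is twice this. The substitution $v=\tanh^2(b/2)$ turns it into $\Psi(x)$.
\end{proof}

Let $\omega$ be the modulus of continuity of $W$. Put $\ell:=\frac12\min\{A^+(W),A^-(W)\}$, which is almost surely positive and has unbounded support.

\begin{lemma}\label{lem:bridge}
For all clocks $\eta$ and $\eta'$,
\begin{equation}\label{eq:bridge}
\ell\le\|B_\eta\|\le2\|W\|\qquad\text{and}\qquad\|B_\eta-B_{\eta'}\|\le\omega(\|\eta-\eta'\|).
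\end{equation}
The map $(r,\eta)\mapsto F_\eta(r)$ is uniformly continuous on $[0,\infty)\times\mathcal C$.
\end{lemma}

\begin{proof}
If $W(1)\ge0$, then $W\circ\eta$ is the sum of $B_\eta$ and a non-decreasing function, so $A^-(W)=A^-(W\circ\eta)\le2\|B_\eta\|$. If $W(1)<0$, the same holds for $A^+$. The other inequalities in~\eqref{eq:bridge} are immediate.

Gaussian measures are log-concave \citep{Borell1974}, so $\log F_\eta$ is concave on $(0,\infty)$. For $r_0>0$, $r\ge2r_0$, and $u>0$, it follows that
\[
F_\eta(r+u)-F_\eta(r)\le\log\frac{F_\eta(r+u)}{F_\eta(r)}
\le\frac u{r_0}\log\frac{F_\eta(2r_0)}{F_\eta(r_0)}
\le\frac u{r_0}\log\frac1{\prob(2\|W\|\le r_0)} .
\]
On $[0,2r_0]$ we have $F_\eta\le\prob(\ell\le2r_0)$, which is small for small $r_0$. Hence the functions $F_\eta$ are uniformly equicontinuous. It remains to note that $F_{\eta'}(r)\le F_\eta(r+u)+\prob(\omega(\|\eta-\eta'\|)>u)$, and to exchange $\eta$ and $\eta'$.
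\end{proof}

Let $\mathcal U$ be the space of bounded uniformly continuous functions on $\Sph$, with supremum norm $\|\cdot\|_\infty$. We shall use the inequality
\begin{equation}\label{eq:sphere}
\big\|x/\|x\|-y/\|y\|\big\|\le2\|x-y\|/\|x\| .
\end{equation}

Each $v_k(\cdot,t)$ is a seminorm, and
\begin{equation}\label{eq:vk}
v_k(x,t)\le\min\{2k\|x\|,\TV(x)\},\qquad v_k(x\circ\eta,t)=v_k(x,\eta(t)).
\end{equation}
Also, $v_k(x,t)=v_k(x(\cdot\wedge t))$ is continuous and non-decreasing in $t$, and $v_k\ge1$ on $\Sph$. So $\hat\eta_k$ is a Lipschitz map from $\Sph$ to $\mathcal C$, and $p_k\in\mathcal U$ by Lemma~\ref{lem:bridge}.

The variable $v_k(W)$ is the supremum of a continuous centered Gaussian process whose variances are at most one. The variance of such a supremum is at most one \citep[Theorem~5.8]{BLM2013}. Together with the choice $t_i=i/k$, this gives
\begin{equation}\label{eq:mk}
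\E\{v_k(W)-m_k\}^2\le1\qquad\text{and}\qquad m_k\ge\sqrt{2k/\pi}.
\end{equation}

The next lemma shows that the clock can be recovered uniformly over all of $\mathcal C$.

\begin{lemma}\label{lem:clock}
Let $R_k:=\sup_{0\le t\le1}|v_k(W,t)-m_k\sqrt t|$. Then $R_k/m_k\xrightarrow{\prob}0$ as $k\to\infty$. For a clock $\eta$ and bridges $g$ and $z$, put
\[
x:=B_\eta+g+z\qquad\text{and}\qquad\Delta:=\frac{R_k+|W(1)|+\TV(g)+2k\|z\|}{m_k}.
\]
Then $|v_k(x)/m_k-1|\le\Delta$. If $\Delta\le1/2$, then $\|\hat\eta_k(x)-\eta\|\le8\Delta$.
\end{lemma}

\begin{proof}
By scaling, $v_k(W,t)$ has the law of $\sqrt t\,v_k(W)$. So \eqref{eq:mk} gives $v_k(W,t)/m_k\xrightarrow{\prob}\sqrt t$ for each $t$. The convergence is uniform, because these functions are monotone and the limit is continuous.

By~\eqref{eq:vk} and the triangle inequality, $|v_k(x,t)/m_k-\sqrt{\eta(t)}|\le\Delta$ for all $t$. The case $t=1$ is the second claim. If $\Delta\le1/2$, we obtain
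\[
\big|v_k(x,t)/v_k(x)-\sqrt{\eta(t)}\big|\le2\Delta/(1-\Delta)\le4\Delta .
\]
Both terms on the left lie in $[0,1]$, so their squares differ by at most $8\Delta$.
\end{proof}

\begin{lemma}\label{lem:plugin}
For every $\eps>0$, there is $\vartheta>0$ with the following property. Let $\eta\in\mathcal C$, $1\le K\le\vartheta\sqrt k$, and $g\in\mathcal G_K$. Let $z$ be a random bridge with $\prob(\sqrt k\|z\|>\vartheta)\le\vartheta$. Then $x:=B_\eta+g+z$ satisfies
\[
\prob\big(|p_k(x)-\{1-F_\eta(\|x\|)\}|>\eps\big)\le\eps .
\]
\end{lemma}

\begin{proof}
Otherwise there is a sequence of counterexamples $(\eta,k,K,g,z)$ with $\vartheta\to0$, and hence with $k\to\infty$. Along it, Lemma~\ref{lem:clock} and~\eqref{eq:mk} give $\Delta=\op(1)+o(1)\|g\|$. We may assume that $\|g\|$ either is bounded or tends to infinity.

In the first case, $\|x\|=\Op(1)$, $v_k(x)/m_k\xrightarrow{\prob}1$, and $\|\hat\eta_k(x)-\eta\|\xrightarrow{\prob}0$. The difference of the two $p$-values then tends to zero in probability by Lemma~\ref{lem:bridge}.

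In the second case, $\|x\|/\|g\|\xrightarrow{\prob}1$ and $v_k(x)/m_k\le1+\Delta=\op(\|g\|)$. Thus both $\|x\|$ and $m_k\|x\|/v_k(x)$ tend to infinity in probability. Since $1-F_{\eta'}(r)\le\prob(2\|W\|>r)$ for every clock $\eta'$, both $p$-values tend to zero in probability. Either case is a contradiction.
\end{proof}

The probability integral transform produces a uniform variable only when there are no atoms. We now show that a small perturbation breaks up large atoms, for all clocks at once.

\begin{lemma}\label{lem:spread}
For $f\in\mathcal U$ and $\gamma>0$, there are $\tilde f\in\mathcal U$ and $\delta>0$ such that $\|\tilde f-f\|_\infty\le\gamma$ and
\[
\prob\big(|\tilde f(B_\eta)-t|\le\delta\big)\le\gamma\qquad\text{for all }t\in\R\text{ and }\eta\in\mathcal C .
\]
\end{lemma}

\begin{proof}
For large $L$, the $L$-Lipschitz function $f_1(x):=\inf_{y\in\Sph}\{f(y)+L\|x-y\|\}$ on $\Sph$ satisfies $\|f_1-f\|_\infty\le\gamma/2$. Choose successively $M$, $k$, an integer $N$, and $\delta$ such that
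\[
\prob(|W(1)|>M)\le\frac\gamma3,\quad
m_k\ge\max\Big\{8M,\frac{48}\gamma\Big\},\quad
\frac{\gamma N}{6m_k}\ge1+\frac{8kL}{m_k},\quad
\delta=\frac{\gamma}{6(N+2)} .
\]
Put
\[
u(x):=\frac{x(1/2)}{v_k(x)}\qquad\text{and}\qquad
\tilde f:=f_1+\gamma\operatorname{dist}(Nu,\mathbb Z).
\]
Then $\tilde f$ is Lipschitz on $\Sph$, and $\|\tilde f-f\|_\infty\le\gamma$.

Fix $\eta$. The variable $Z:=2B_\eta(1/2)=2W(\eta(1/2))-W(1)$ is standard normal. Let $h(t):=\E\{ZB_\eta(t)\}$. Then $h=h_0^\circ$, where $h_0(t):=2\eta(t\wedge\frac12)-\eta(t)$ has total variation one. Hence $\TV(h)\le2$ and $\|h\|\le1$. The Gaussian process $\beta:=B_\eta-Zh$ is independent of $Z$. Moreover, $h(1/2)=1/2$ and $\beta(1/2)=0$. By~\eqref{eq:vk} and~\eqref{eq:mk},
\[
\E|v_k(\beta)-m_k|\le\E|v_k(W)-m_k|+\E|W(1)|+2\E|Z|\le4 .
\]
So, outside an event of probability at most $16/m_k\le\gamma/3$, we have $|v_k(\beta)-m_k|\le m_k/4$.

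Fix such a $\beta$, and consider the segment $x_y:=\beta+yh$, $|y|\le M$. The function $w(y):=v_k(x_y)$ is $2$-Lipschitz and takes values in $[m_k/2,3m_k/2]$. Since $u(x_y)=y/(2w(y))$ and $|yw'(y)|\le2M\le w(y)/2$, we get $|u(x_y)|\le1/8$ and, almost everywhere,
\[
\frac{\mathrm d}{\mathrm dy}u(x_y)=\frac{w(y)-yw'(y)}{2w(y)^2}\ge\frac1{6m_k}.
\]
Furthermore, $\|x_y\|\ge w(y)/(2k)\ge m_k/(4k)$. By~\eqref{eq:sphere}, the function $y\mapsto f_1(x_y)$ is therefore Lipschitz with constant $8kL/m_k$.

The points at which $2Nu(x_y)$ is an integer divide $[-M,M]$ into at most $N+2$ intervals. By the choice of $N$, on each of them the derivative of the Lipschitz function $y\mapsto\tilde f(x_y)$ is either almost everywhere at least $1$ or almost everywhere at most $-1$. Hence the set of $y\in[-M,M]$ with $|\tilde f(x_y)-t|\le\delta$ has Lebesgue measure at most $2\delta(N+2)=\gamma/3$. Finally, $B_\eta=x_Z$, where $Z$ is independent of $\beta$, has density less than one, and leaves $[-M,M]$ with probability at most $\gamma/3$. Adding the three probabilities proves the lemma.
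\end{proof}

Let $I(t):=\min\{1,\max\{t,0\}\}$ be the uniform distribution function. The worst level error of $f\in\mathcal U$ is
\[
\err(f):=\sup_{\eta\in\mathcal C}\ \sup_{t\in\R}\big|\prob(f(B_\eta)\le t)-I(t)\big| .
\]
Since $I$ is $1$-Lipschitz,
\begin{equation}\label{eq:errlip}
|\err(f)-\err(f')|\le\|f-f'\|_\infty,\qquad f,f'\in\mathcal U.
\end{equation}
Thus every exact pivot, meaning a function with $\err=0$, is at distance at least $\err(f)$ from $f$. The following proposition shows that this bound is sharp.

\begin{proposition}\label{prop:pivot}
Let $f\in\mathcal U$ take values in $[0,1]$, and let $\eps>0$. There is $p\in\mathcal U$ with values in $[0,1]$ such that $\err(p)=0$ and $\|p-f\|_\infty\le\err(f)+\eps$.
\end{proposition}

\begin{proof}
We first show that, for every $\gamma>0$, there is $f'\in\mathcal U$ with values in $[0,1]$ such that
\begin{equation}\label{eq:step}
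\err(f')\le4\gamma\qquad\text{and}\qquad\|f'-f\|_\infty\le\err(f)+3\gamma .
\end{equation}
Take $\tilde f$ and $\delta$ from Lemma~\ref{lem:spread}. Let $G_\eta$ be the distribution function of $\tilde f(B_\eta)$, and put
\[
H(t,\eta):=\frac1\delta\int_t^{t+\delta}G_\eta(u)\ud u
=\E\, I\bigg(1+\frac{t-\tilde f(B_\eta)}{\delta}\bigg).
\]
Then $G_\eta\le H(\cdot,\eta)\le G_\eta+\gamma$, and $H$ is $(1/\delta)$-Lipschitz in $t$. By~\eqref{eq:bridge} and~\eqref{eq:sphere}, the normalized versions of $B_\eta$ and $B_{\eta'}$ are within $2\omega(\|\eta-\eta'\|)/\ell$ of each other. Since $\tilde f\in\mathcal U$, dominated convergence shows that $H$ is uniformly continuous on $\R\times\mathcal C$.

Apply Lemma~\ref{lem:clock} with $g=z=0$. Then $\Delta$ does not depend on $\eta$ and tends to zero in probability. So there is a single $k$ such that
\[
\prob\Big(\sup_t\big|H(t,\hat\eta_k(B_\eta))-H(t,\eta)\big|>\gamma\Big)\le\gamma
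\qquad\text{for all }\eta\in\mathcal C .
\]
Define $f'(x):=H(\tilde f(x),\hat\eta_k(x))$. This function belongs to $\mathcal U$ and takes values in $[0,1]$.

With probability at least $1-\gamma$, the variable $f'(B_\eta)$ is within $2\gamma$ of $G_\eta(\tilde f(B_\eta))$. The jumps of $G_\eta$ are at most $\gamma$, so the distribution function of the latter variable is within $\gamma$ of $I$. This gives the first inequality in~\eqref{eq:step}. For the second, note that for \emph{every} clock $\eta'$ and every $t$,
\[
|H(t,\eta')-I(t)|\le\gamma+\err(\tilde f)\le\err(f)+2\gamma .
\]
Take $\eta'=\hat\eta_k(x)$ and $t=\tilde f(x)$, and use $|I(\tilde f(x))-f(x)|\le\gamma$. This proves~\eqref{eq:step}.

Now put $f_0:=f$, and obtain $f_{j+1}$ from $f_j$ by~\eqref{eq:step} with $\gamma_j:=2^{-j}\eps/14$. Then
\[
\sum_{j\ge0}\|f_{j+1}-f_j\|_\infty\le\err(f)+7\sum_{j\ge0}\gamma_j=\err(f)+\eps .
\]
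Hence $f_j$ converges uniformly to some $p\in\mathcal U$ with values in $[0,1]$ and $\|p-f\|_\infty\le\err(f)+\eps$. By~\eqref{eq:errlip}, $\err(p)=\lim_j\err(f_j)=0$.
\end{proof}

\subsection{Proofs of the main results}

Define the \emph{fold} of a function $x$ with $x(0)=0$ by
\[
(\Phi x)(t):=x(1)-x(1-t)-x(t),\qquad0\le t\le1/2 .
\]
The operator $\Phi$ annihilates linear functions. The function $\Phi V_n$ interpolates the values $D_n(j)$ linearly and, for odd $n$, is constant on $[(n-1)/(2n),1/2]$. Therefore
\begin{equation}\label{eq:fold}
A_n^\pm/a_n=A^\pm(\Phi g_n+\Phi U_n).
\end{equation}
Note also that $|A^\pm(\Phi x)-A^\pm(\Phi y)|\le4\|x-y\|$.

\begin{proof}[Proof of Theorem~\ref{thm:null}]
For any clock $\eta$, the process
\[
\Phi(W\circ\eta)(t)=\{W(1)-W(\eta(1-t))\}-W(\eta(t))
\]
is continuous, centered, and Gaussian, and it has independent increments. Its variance $\kappa(t):=\eta(t)+1-\eta(1-t)$ is continuous and non-decreasing, with $\kappa(0)=0$ and $\kappa(1/2)=1$. So the process has the law of $W\circ\kappa$, and its pair $(A^+,A^-)$ has the law of $(A^+(W),A^-(W))$, whatever $\eta$ is.

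Under $\mathcal H_0$ we have $g_n=0$. Thus \eqref{eq:fold} and Assumption~\ref{ass:E} show that $(A_n^+,A_n^-)/a_n$ converges in distribution to $(A^+(W),A^-(W))$. Both coordinates of the limit are almost surely positive, and $\Psi$ is continuous with $\Psi(1)=1$. The continuous mapping theorem and Lemma~\ref{lem:ratio} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Suppose that the means are non-decreasing. Then $g_n$ is a convex bridge. Hence $\Phi g_n$ is non-decreasing, and $\Phi g_n(1/2)=-2g_n(1/2)\ge\|g_n\|$. By~\eqref{eq:fold},
\[
A_n^+/a_n\ge\|g_n\|-3\|U_n\|\qquad\text{and}\qquad A_n^-/a_n\le A^-(\Phi U_n)\le4\|U_n\| .
\]
For non-increasing means, the same holds with $A_n^+$ and $A_n^-$ exchanged. Since $\|U_n\|=\Op(1)$, the statistic tends to infinity in probability. For a single change,
\[
\|g_n\|=\frac{|\delta_n|\tau_n(n-\tau_n)}{na_n}\ge\frac{|\delta_n|\min\{\tau_n,n-\tau_n\}}{2a_n}.\qedhere
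\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:boot}]
Put $c_n^2:=\sum_id_{n,i}^2$. Passing to subsequences, we may assume that $\max_i|d_{n,i}|/c_n\to0$ almost surely. Given the data, the variables $d_{n,i}X_i/c_n$ are then independent and centered, their variances sum to one, and they satisfy the Lindeberg condition. By the invariance principle of \citet{Prokhorov1956}, the broken line through the points $(\sum_{i\le j}d_{n,i}^2/c_n^2,\ \sum_{i\le j}d_{n,i}X_i/c_n)$ converges weakly to $W$. Its functionals $A^\pm$ depend only on the successive heights of these points. Lemma~\ref{lem:ratio} gives the first claim, with uniformity in $x$ because $\Psi$ is continuous.

Under $\mathcal H_0$ with independent symmetric errors, the $d_{n,i}$ are independent and symmetric. The bootstrap distribution is then exactly the conditional distribution of $\mathscr F(V_n)$ given the values $|d_{n,i}|$. This gives the second claim.
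\end{proof}

In the next two proofs we write
\[
x_n:=V_n^\circ/a_n=B_{\eta_n}+g_n+z_n,\qquad z_n:=(U_n-W\circ\eta_n)^\circ,
\]
so that $\|z_n\|=\Op(r_n)$ and $\por=1-F_{\eta_n}(\|x_n\|)$.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $\vartheta$ be the constant of Lemma~\ref{lem:plugin} for $\eps/4$. Fix $k\ge K^2/\vartheta^2$ so large that
\begin{equation}\label{eq:klarge}
\prob\big(2\|W\|>m_k/(3K)\big)\le\eps/4 .
\end{equation}
The variable $1-F_\eta(\|B_\eta\|)$ is uniform, so Lemma~\ref{lem:plugin} with $g=z=0$ gives $\err(p_k)\le\eps/2$. Proposition~\ref{prop:pivot} provides $p\in\mathcal U$ with values in $[0,1]$ such that
\[
\err(p)=0\qquad\text{and}\qquad\|p-p_k\|_\infty\le3\eps/4 .
\]

(i) Here $g_n=0$. By~\eqref{eq:bridge} and~\eqref{eq:sphere}, with probability tending to one $x_n\neq0$ and the normalized versions of $x_n$ and $B_{\eta_n}$ differ by at most $2\|z_n\|/\ell=\op(1)$. Uniform continuity gives $p(x_n)-p(B_{\eta_n})\xrightarrow{\prob}0$, and $p(B_{\eta_n})$ is uniform for each $n$.

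(ii) Since $k$ is fixed and $\|z_n\|\xrightarrow{\prob}0$, Lemma~\ref{lem:plugin} applies for all large $n$. It yields
\[
\prob\big(|p(x_n)-\por|>\eps\big)\le\prob\big(|p_k(x_n)-\por|>\eps/4\big)\le\eps/4 .
\]

(iii) By~\eqref{eq:vk}, $v_k(x_n)\le2K\|g_n\|+\Op(1)$, while $\|x_n\|\ge\|g_n\|-\Op(1)$. So $m_k\|x_n\|/v_k(x_n)\ge m_k/(3K)$ with probability tending to one. On this event, \eqref{eq:bridge} and~\eqref{eq:klarge} give $p_k(x_n)\le\eps/4$, and hence $p(x_n)\le\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
We have $K_n/\sqrt{k_n}\to0$ and $\sqrt{k_n}\|z_n\|\xrightarrow{\prob}0$. So for each $\eps>0$, Lemma~\ref{lem:plugin} applies to $x_n$ for all large $n$. For $k_n=\lceil K_n/r_n\rceil$, we have $k_nr_n^2\le K_nr_n+r_n^2$ and $K_n^2/k_n\le K_nr_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\xi_1,\xi_2,\ldots$ be independent standard normal variables, independent of $W$. In each case, we build errors that, given $W$, look like white noise with a non-constant mean.

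For even $J$, let $W_J$ be the linear interpolation of $W$ at the points $j/J$. Its left derivative $W_J'$ is a Gaussian step function. For (a) and (b), we use arrays of the form
\begin{equation}\label{eq:array}
Y_{n,i}=e_{n,i}:=\xi_i+\frac{a_n}{n}W_J'(i/n),
\end{equation}
with $a_n=n$ in case (a) and $a_n=J\sqrt n$ in case (b). For fixed $J$, the polygon of the numbers $W_J'(i/n)/n$ converges uniformly to $W_J$. The polygon of the numbers $\xi_i/a_n$ has expected norm at most $2\sqrt n/a_n$ by Doob's inequality. Hence, in both cases,
\[
\lim_{J\to\infty}\limsup_{n\to\infty}\E\min\{1,\|U_n-W\|\}=0 .
\]
It suffices to prove that also
\begin{equation}\label{eq:goal}
\lim_{J\to\infty}\limsup_{n\to\infty}\E(1-\varphi_n)=0 .
\end{equation}
Indeed, if $J=J_n$ then tends to infinity slowly enough, both expectations tend to zero. This gives a centered Gaussian array with the required properties.

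(a) Given $W$, the data~\eqref{eq:array} are white noise with the fixed mean function $W_J'$, which is almost surely non-constant. So $\E(\varphi_n\mid W)\to1$ almost surely, and~\eqref{eq:goal} follows by dominated convergence.

(b) Let $\prob_\lambda$ denote white noise with means $\lambda s(i/n)/\sqrt n$, and put $T_n:=n^{-1/2}\sum_is(i/n)Y_{n,i}$. Under $\prob_\lambda$, the variable $T_n$ is $\mathsf N(\lambda,1)$, and $V_n^\circ(1/2)/\sqrt n=-T_n/2+\op(1)$. The density of $\prob_\lambda$ with respect to $\prob_0$ is $\exp(\lambda T_n-\lambda^2/2)$. For $\lambda>0$, property (b) therefore gives
\[
\limsup_{n\to\infty}\E_0\big\{(1-\varphi_n)e^{\lambda T_n-\lambda^2/2}\big\}
\le\prob(\xi_1+\lambda\le2q)\le e^{2q\lambda-\lambda^2/2}.
\]
Consequently, $\limsup_n\E_0[(1-\varphi_n)\ind\{T_n>2q+1\}]\le e^{-\lambda}$. Let $\lambda\to\infty$, and argue in the same way for negative $\lambda$. We find that
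\[
(1-\varphi_n)\ind\{|T_n|>2q+1\}\to0
\]
in $\prob_0$-probability. Given $W$, the data~\eqref{eq:array} are white noise whose mean vector has bounded Euclidean norm. Their law is contiguous to $\prob_0$, so the last convergence also holds for them, conditionally and hence unconditionally. For these data, $T_n$ converges in distribution to $\xi_1+J\{W(1)-2W(1/2)\}$, which is $\mathsf N(0,1+J^2)$. Thus
\[
\limsup_{n\to\infty}\E(1-\varphi_n)\le\prob\big(\sqrt{1+J^2}\,|\xi_1|\le2q+1\big),
\]
which proves~\eqref{eq:goal}.

(c) Put $\sigma_0:=0$ and $\sigma_{j+1}:=1\wedge\inf\{t>\sigma_j:|W(t)-W(\sigma_j)|=r_n\}$. The number $N_n$ of steps of size $r_n$ satisfies
\[
r_n^2\,\E N_n\le\E\sum_j\{W(\sigma_{j+1})-W(\sigma_j)\}^2=1 .
\]
Interpolate $W$ linearly at the times $\sigma_j$, and let $w_n$ be the linear interpolation of the resulting function at the points $i/n$. Then, by L\'evy's modulus of continuity,
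\[
\|w_n-W\|\le2r_n+\omega(1/n)=\Op(r_n),\qquad\TV(w_n)\le r_n(N_n+1)=\Op(1/r_n).
\]
The errors
\[
e_{n,i}:=\xi_i+n\{w_n(i/n)-w_n((i-1)/n)\}
\]
are centered by symmetry. They satisfy Assumption~\ref{ass:E} with $a_n=n$, $\eta_n(t)=t$, and the rate $r_n$.

Given $W$, the data $Y_{n,i}=e_{n,i}$ are white noise with signal $\sqrt n\,w_n^\circ$. We have $\|w_n^\circ\|\xrightarrow{\prob}\|W^\circ\|>0$ and $\TV(w_n^\circ)=\op(K_n)$. So, with probability tending to one, this signal belongs to $\mathcal G_{K_n}$ and has norm at least $n^{1/4}$. The infimum of the power of $\varphi_n$ over all means with these two properties tends to one, since otherwise some sequence of means would violate (c). Hence $\E\varphi_n\to1$.
\end{proof}

\end{document}
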